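\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\mm}{\mathfrak m}
\newcommand{\xb}{\mathbf x}

\begin{document}

\title{Powers are Golod, by Cartan's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A02, 13D02, 13D40}
\keywords{Powers of ideals, Golod rings, Koszul cycles, de Rham differential}

\begin{abstract}
Herzog proved that $S/I^k$ is Golod whenever $k\geq 2$ and $I$ is a proper graded ideal of a positively graded polynomial ring $S$ over a field of characteristic $0$. We give a proof in which his Jacobian formula for Koszul cycles is replaced by a single application of Cartan's formula.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a finitely generated positively graded algebra over a field $K$, and let $\xb=x_1,\ldots,x_n$ be a minimal homogeneous generating set of its graded maximal ideal $\mm$. By an inequality of Serre, the coefficients of the Poincar\'e series $P_R(t)=\sum_{i\geq 0}\dim_K\Tor_i^R(K,K)t^i$ do not exceed those of
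\begin{equation}
\label{serre}
\frac{(1+t)^n}{1-\sum_{i\geq 1}\dim_K H_i(\xb;R)\,t^{i+1}},
\end{equation}
where $H_i(\xb;R)$ is the Koszul homology. One calls $R$ {\em Golod} when the two series agree; see \cite[Section 5]{Av} for background.

Herzog, Welker and Yassemi \cite{HWY} showed that all sufficiently high powers of a proper graded ideal in a polynomial ring define Golod rings. In characteristic $0$, Herzog \cite{H2} proved this for every exponent $k\geq 2$. Herzog and Huneke \cite{HH} extended his argument to the {\em strongly Golod} ideals, the proper graded ideals $J$ with $(J')^2\subseteq J$, where $J'$ is generated by the partial derivatives of the elements of $J$. Both proofs rest on the main result of \cite{H1}, which expresses a basis of the Koszul homology through Jacobian determinants of the entries of all the matrices in a minimal free resolution. Herzog and Ahangari Maleki \cite{HM} later found another description of Koszul cycles, also in terms of the resolution, and Ahangari Maleki \cite{AM} approached the problem through the vanishing of maps on $\Tor$. A recent account of the subject is given in the introduction of \cite{BCD}.

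\medskip
The purpose of this note is to give a direct proof of Herzog's theorem.

\begin{Theorem}[Herzog]
\label{one}
Let $S=K[x_1,\ldots,x_n]$ be graded by $\deg x_i=a_i>0$, where $K$ is a field of characteristic $0$. For every proper graded ideal $I$ of $S$ and every $k\geq 2$, the ring $S/I^k$ is Golod.
\end{Theorem}

The plan, which is that of \cite{H2}, is to represent the Koszul homology of $S/I^k$ by cycles with coefficients in $I^{k-1}$. Our tool is Cartan's formula, which relates the Koszul differential $\partial$ to the de Rham differential $d$. This formula is classical, and so is its use for constructing Koszul cycles: the explicit cycles of \cite{H1} and \cite[Section 3]{CGHPU} arise by applying it repeatedly along the tensor product of the Koszul complex with a minimal free resolution. The observation made here is that no cycles have to be constructed. An arbitrary cycle $z$ of degree $m$ is homologous to $\frac1m d\partial z$, and this element already has the required coefficients. Thus the resolution of $S/I^k$, the induction along it and the determinants all drop out. The only other ingredient is the simplest case of Golod's criterion, and we include its proof so that the note is self-contained.

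\section{Proof of Theorem 1}

Set $R=S/I^k$. Since $I^k\subseteq(x_1,\ldots,x_n)^2$, the variables generate the graded maximal ideal $\mm$ of $R$ minimally. The Koszul complex $K(S)$ is the exterior algebra over $S$ on $e_1,\ldots,e_n$, with differential $\partial e_i=x_i$. We write $|u|$ for the homological degree of an element $u$, and $\deg u$ for its internal degree, where $\deg e_i=a_i$. Put $K(R)=K(S)/I^kK(S)$, and denote its homology by $H(R)$. We use the following case of Golod's criterion \cite{Go}.

\begin{enumerate}
\item[(G)] {\em If $H_{\geq 1}(R)$ has a $K$-basis represented by homogeneous cycles $z_1,\ldots,z_r$ in $\mm K(R)$ with $z_iz_j=0$ for all $i,j$, then $R$ is Golod.}
\end{enumerate}

Define a $K$-linear map $d\colon K(S)\to K(S)$ by
\[
d(f\,e_{i_1}\cdots e_{i_l})=\sum_{i=1}^n a_i\frac{\partial f}{\partial x_i}\,e_i\,e_{i_1}\cdots e_{i_l}
\qquad (f\in S).
\]
Like $\partial$, it satisfies the Leibniz rule $d(uv)=(du)v+(-1)^{|u|}u\,dv$. In particular, $d(I^kK(S))\subseteq I^{k-1}K(S)$.

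When $(d\partial+\partial d)(uv)$ is expanded, the mixed terms cancel, so $d\partial+\partial d$ is a derivation of the $K$-algebra $K(S)$. It sends the generators $x_i$ and $e_i$ to $a_ix_i$ and $a_ie_i$. This gives Cartan's formula
\begin{equation}
\label{cartan}
d\partial z+\partial dz=(\deg z)\,z\qquad\text{for all homogeneous } z\in K(S).
\end{equation}

Now take a nonzero homogeneous class in $H_{\geq 1}(R)$, and lift a cycle representing it to a homogeneous element $z\in K(S)$. Then $m=\deg z$ is positive, and $\partial z\in I^kK(S)$. By \eqref{cartan},
\[
z-\partial\Bigl(\frac1m\,dz\Bigr)=\frac1m\,d\partial z\in I^{k-1}K(S).
\]
So the class is represented by a homogeneous cycle in $I^{k-1}K(R)\subseteq\mm K(R)$. The product of any two such cycles lies in $I^{2k-2}K(R)$, which is zero because $2k-2\geq k$. Hence $R$ is Golod by (G). \qed

\medskip
We divided only by the degrees occurring in $H_{\geq1}(R)\cong\Tor^S_{\geq 1}(R,K)$. The proof is therefore valid in any characteristic that divides none of these degrees; compare the remark on large characteristic in \cite{H2}. It also gives \cite[Theorem 1.1]{HH}. Indeed, if $J$ is strongly Golod, then $J'$ is proper, so $J\subseteq(x_1,\ldots,x_n)^2$, and one may replace $I^k$ and $I^{k-1}$ by $J$ and $J'$ throughout.

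\medskip
For completeness we prove (G). The construction is Golod's (see \cite[Theorem 5.2.2]{Av}), and in this case it needs no Massey operations. Take noncommuting letters $y_1,\ldots,y_r$ with $|y_j|=|z_j|+1\geq 2$ and $\deg y_j=\deg z_j$. Let $F$ be the free left $K(R)$-module on the words in these letters. We identify $K(R)$ with the summand of the empty word, and extend $\partial$ to $F$ by
\[
\partial(u\,y_jw)=(\partial u)\,y_jw+(-1)^{|u|}uz_j\,w\qquad(u\in K(R),\ w\text{ a word}).
\]
Since $\partial z_j=0$ and $z_iz_j=0$, we have $\partial^2=0$. Since $z_j\in\mm K(R)$, we have $\partial F\subseteq \mm F$. Each $F_i$ is a finite free $R$-module, and counting words shows that $\sum_i(\operatorname{rank}F_i)t^i$ is the series \eqref{serre}. It thus suffices to show that $F$ resolves $K$.

As $F$ agrees with $K(R)$ in homological degrees at most $1$, we have $H_0(F)=K$. Let $i\geq 1$, and assume that $H_l(F)=0$ for $0<l<i$. Sorting the nonempty words by their last letter identifies the complex $Q=F/K(R)$ with $\bigoplus_j Fy_j$, a sum of copies of $F$ shifted by $|y_j|\geq 2$. Hence, for $p\leq i+1$, the classes of the $y_j$ with $|y_j|=p$ form a $K$-basis of $H_p(Q)$. The connecting homomorphism sends $[y_j]$ to $[z_j]$. So in the exact sequence
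\[
H_{i+1}(Q)\to H_i(R)\to H_i(F)\to H_i(Q)\to H_{i-1}(R)
\]
the first map is surjective and the last is injective. It follows that $H_i(F)=0$, and (G) is proved by induction on $i$. \qed

\end{document}
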